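\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{The reflection coefficient of a fractional ramp\\ by complex scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Demanet and Lafitte on waves reflected by a fractional singularity of the wave speed. In nondimensional form the equation is $u''+(1+\theta x_+^\alpha)u=0$ with $\alpha>0$, and the reflection coefficient $R$ is defined by limiting absorption. We show that
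\[
R=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta+O(\theta^2),
\]
with an explicit constant. The remainder has the optimal order, and improves the known one when $\alpha>1$.

The proof uses the homogeneity of $x_+^\alpha$ to identify $R$ with the reflection coefficient of a strongly absorbing medium, where the Born approximation is easy to justify. It needs no WKB approximation and no oscillatory integral, and it is the same for every $\alpha>0$.
\end{abstract}

\section{Introduction}

We are concerned with the acoustic wave equation in a layered medium,
\begin{equation}\label{eq:wave}
\left(c^{-2}(\mathbf x)\,\partial_t^2-\Delta_{\mathbf x}\right)U=0,
\qquad
c^{-2}(\mathbf x)=c_0^{-2}\left[1+\left(\frac{x_1}{\ell}\right)_+^\alpha\right],
\end{equation}
where $\mathbf x\in\R^3$, the constants $c_0,\ell,\alpha$ are positive, and $y_+=\max(y,0)$.

\subsection{Motivation}

The profile in (\ref{eq:wave}), called a fractional ramp, is a geophysical model for a gradual transition between two materials. Demanet and Lafitte \cite{DL} proved that at high frequency it reflects waves like a fractional integrator of order $\alpha$. We refer to their paper for the seismic background.

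Their leading term is what the Born approximation formally predicts. However, the Born integral $\int_0^\infty x^\alpha e^{-2ix}\,dx$ diverges, and the perturbation of the medium is unbounded however weak the reflector. Both obstacles disappear in an absorbing medium. The point of this paper is that a fixed amount of absorption can be introduced without changing the reflection coefficient at all.

\subsection{Setup}

A plane wave with time dependence $e^{i\omega t}$, $\omega>0$, and unit amplitude arrives from $x_1<0$. Let $\eta\in[0,1)$ be the sine of its angle of incidence. The total field is required to be outgoing as $x_1\to+\infty$, in the sense of Definition \ref{def:outgoing}, and $R$ is the amplitude of the plane wave sent back into $x_1<0$. For a given $\alpha$, it depends only on
\begin{equation}\label{eq:theta}
\theta=\left(\frac{c_0}{\ell\omega}\right)^\alpha(1-\eta^2)^{-\frac{\alpha+2}{2}}.
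\end{equation}
All complex powers and arguments below are principal values.

\subsection{Main result}

\begin{theorem}\label{teo:main}
Let $\alpha>0$ and $\gamma=\frac{\pi}{2\alpha+2}$. For every $\theta>0$, the reflection coefficient is well defined, and
\[
\left|R(\theta)-\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta\right|
\le \frac{3\,\Gamma(2\alpha+2)}{(\alpha+1)(2\sin\gamma)^{2\alpha+2}}\;\theta^2 .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{DL}, where the remainder is $O(\theta^{1+\min(1/\alpha,1)})$ as $\theta\to0$. The order $\theta^2$ is optimal for every $\alpha$, since Remark \ref{rem:second} gives
\begin{equation}\label{eq:second}
R(\theta)=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta
-\frac{\Gamma(2\alpha+2)}{(2\alpha+2)(2i)^{2\alpha+2}}\,\theta^2+O(\theta^3).
\end{equation}

Demanet and Lafitte also state an extension of their theorem to ramps that level off smoothly at depth. We deduce it from Theorem \ref{teo:main} in Appendix \ref{sec:appendix}, again with remainder $O(\theta^2)$.

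\subsection{Standard cases: the jump and the linear ramp}

Two explicit cases serve as checks on the constants.
\begin{itemize}
\item For a jump of the squared index from $1$ to $1+\theta$, Fresnel's formula is
\[
R=\frac{1-\sqrt{1+\theta}}{1+\sqrt{1+\theta}}=-\frac{\theta}{4}+\frac{\theta^2}{8}+O(\theta^3).
\]
These coefficients are the limits of those in (\ref{eq:second}) as $\alpha\to0$.
\item For $\alpha=1$, the outgoing solution of (\ref{eq:model}) below is $u=\Ai(e^{i\pi/3}\theta^{-2/3}(1+\theta x))$ in $x>0$. The expansion $\Ai'(z)/\Ai(z)=-z^{1/2}-\frac14z^{-1}+\frac5{32}z^{-5/2}+O(z^{-4})$ gives
\[
R=\frac{u(0)-iu'(0)}{u(0)+iu'(0)}=\frac{i\theta}{8}-\frac{3\theta^2}{32}+O(\theta^3),
\]
again in agreement with (\ref{eq:second}).
\end{itemize}

\subsection{Related work}

The proof in \cite{DL} builds the outgoing wave as a Volterra series around WKB solutions on a half-line $[x_0,\infty)$, and connects it to the origin by a second Volterra equation. The terms of the series are then estimated by repeated integration by parts, with separate arguments for $\alpha<1$, for integer $\alpha$, and for noninteger $\alpha>1$. We take the model and the definition of $R$ from that paper, but use none of its results.

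For the semiclassical Schr\"odinger equation, Berry \cite{Berry} computed the reflection caused by a jump in a derivative of the potential. Gannot and Wunsch \cite[Proposition 1.1]{GW} obtained the leading term for compactly supported potentials equal to $x_+^\alpha$ near the origin, when $0<\alpha<1$.

Each of our three steps adapts a classical idea. The construction of the decaying solution from truncated problems is Weyl's \cite{Weyl}. The continuation of a scaling identity to complex dilations is Symanzik's argument, as used by Simon \cite{Simon} for the eigenvalues of the anharmonic oscillator. The Riccati equation for a quantity confined to the unit disc is used in Atkinson's approach to Weyl functions at large nonreal energies (see \cite{Atkinson} and the account in \cite[Section 3]{CG}), and in layer stripping \cite{SWG}. Our contribution is to combine these ideas: scaling turns the limiting absorption problem into one to which such nonreal-energy estimates apply.

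\section{Definitions and setup}

\subsection{Nondimensionalization}

Factor out the dependence of $U$ on $(t,x_2,x_3)$, which is that of the incident wave. The remaining function of $x_1$ is annihilated by $\partial_{x_1}^2+\omega^2c_0^{-2}[1-\eta^2+(x_1/\ell)_+^\alpha]$. In the variable $x=\omega c_0^{-1}(1-\eta^2)^{1/2}x_1$, it solves
\begin{equation}\label{eq:model}
u''+(1+\theta V)u=0,\qquad V(x)=x_+^\alpha,
\end{equation}
with $\theta$ given by (\ref{eq:theta}).

\subsection{Outgoing waves}

Absorption is introduced as in \cite{DL}, through the equation
\begin{equation}\label{eq:sigma}
u''+k^2(1+\theta V)u=0,\qquad k=1+i\sigma,\quad\sigma<0 .
\end{equation}

\begin{definition}\label{def:outgoing}
A nonzero solution $u$ of (\ref{eq:model}) is outgoing if it is the locally uniform limit, along a sequence $\sigma\to0^-$, of solutions of (\ref{eq:sigma}) that tend to $0$ as $x\to+\infty$. If $u=Be^{-ix}+Ae^{ix}$ in $x\le0$, the reflection coefficient is $R=A/B$.
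\end{definition}

It will be part of the proof that such a $u$ exists, is unique up to a factor, and has $B\neq0$.

\subsection{First steps and plan of the proof}

Let $H=\{z\in\C:\Re z>0\}$. For $(a,b)\in H^2$, consider the system
\begin{equation}\label{eq:system}
u'=-av,\qquad v'=-(a+bV)u .
\end{equation}
It amounts to $u''=a(a+bV)u$, so (\ref{eq:sigma}) is the case $(a,b)=(ik,ik\theta)$. The solution with data $(u,v)(0)=(1+\rho,1-\rho)$ has $u=e^{-ax}+\rho e^{ax}$ in $x\le0$. The energy flux
\begin{equation}\label{eq:J}
J=\Re(u\bar v)=\tfrac14\left(|u+v|^2-|u-v|^2\right)
\end{equation}
of any solution is nonincreasing, because
\begin{equation}\label{eq:flux}
J'=-(\Re a)\left(|u|^2+|v|^2\right)-(\Re b)\,V|u|^2 .
\end{equation}

In Section \ref{sec:flux}, this identity produces a reflection coefficient $F(a,b)$ for (\ref{eq:system}), holomorphic on $H^2$. The physical problem corresponds to the boundary point $(i,i\theta)$, but Section \ref{sec:scaling} shows that $R$ is the value of $F$ at an interior point. Section \ref{sec:bounds} estimates this value. Apart from the basic theory of linear differential equations, we use only Montel's theorem, the identity theorem, and Euler's integral for $\Gamma$.

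\section{Energy flux and decay condition}\label{sec:flux}

In this section, $V$ may be any continuous nonnegative function vanishing on $x\le0$.

\begin{proposition}\label{prop:F}
For $(a,b)\in H^2$, the solutions of (\ref{eq:system}) with $u\to0$ at $+\infty$ are the multiples of a single solution, whose data have the form
\[
(u,v)(0)=\big(1+F(a,b),\,1-F(a,b)\big).
\]
This solution satisfies $J\ge0$ on $[0,\infty)$, and $F$ is holomorphic on $H^2$.
\end{proposition}

\begin{proof}
For $L>0$, the solution with $u(L)=v(L)=1$ depends holomorphically on $(a,b)$, and has $J\ge1$ on $[0,L]$. By (\ref{eq:J}), it satisfies $|u+v|>|u-v|$ at $0$. Hence a multiple of it has data $(1+F_L,1-F_L)$, where $F_L=\frac{u-v}{u+v}(0)$ is holomorphic and $|F_L|<1$. By Montel's theorem, $F_L$ converges on $H^2$ to a holomorphic function $F$ along some sequence $L\to\infty$.

Let $(u,v)$ now be the solution with data $(1+F,1-F)$. By continuous dependence on the data, it has $J\ge0$ on $[0,\infty)$. Integrating (\ref{eq:flux}) gives
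\begin{equation}\label{eq:energy}
\int_0^\infty\left((1+V)|u|^2+|v|^2\right)dx<\infty .
\end{equation}
Thus $u,u'\in L^2(0,\infty)$, and so $u\to0$ at $+\infty$.

If $\tilde u$ is another solution tending to $0$, integrate the constant Wronskian $W=u\tilde u'-u'\tilde u$ over $[n,n+1]$:
\[
W=\big[u\tilde u\big]_n^{n+1}-2\int_n^{n+1}u'\tilde u\,dx\longrightarrow0\qquad(n\to\infty).
\]
Hence $W=0$, and $\tilde u$ is a multiple of $u$.
\end{proof}

\section{An exact expression for the reflection coefficient}\label{sec:scaling}

We return to $V=x_+^\alpha$, and recall that $\gamma=\frac{\pi}{2\alpha+2}\in(0,\frac\pi2)$.

\begin{proposition}\label{prop:scaling}
For every $\theta>0$, equation (\ref{eq:model}) has an outgoing solution, unique up to a factor, and
\begin{equation}\label{eq:R}
R(\theta)=F(ie^{-i\gamma},\theta).
\end{equation}
\end{proposition}

\begin{proof}
If $(u,v)$ solves (\ref{eq:system}) and $t>0$, then $(u(tx),v(tx))$ solves it with parameters $(ta,t^{\alpha+1}b)$. The dilation changes neither the data at $0$ nor the decay at $+\infty$. Therefore, for $k$ as in (\ref{eq:sigma}),
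\begin{equation}\label{eq:homog}
F(ik,\,ik\theta)=F(ik\,t,\;ik\theta\,t^{\alpha+1}),\qquad t>0 .
\end{equation}
Let $\beta=\arg(ik)\in(0,\frac\pi2)$. In the sector $|\beta+(\alpha+1)\arg t|<\frac\pi2$, both entries on the right lie in $H$, since $\beta+\arg t$ is between $\beta$ and $\beta+(\alpha+1)\arg t$. By the identity theorem, (\ref{eq:homog}) holds throughout this sector. The sector contains $t=e^{-i\gamma}$, for which $t^{\alpha+1}=-i$. Hence
\[
R_\sigma:=F(ik,ik\theta)=F(ie^{-i\gamma}k,\,k\theta)\longrightarrow R_0:=F(ie^{-i\gamma},\theta)\qquad(\sigma\to0^-),
\]
because $(ie^{-i\gamma},\theta)$ belongs to $H^2$.

For $\sigma\le0$, let $u_\sigma$ be the solution of $u''+k^2(1+\theta V)u=0$ equal to $e^{-ikx}+R_\sigma e^{ikx}$ in $x\le0$. By continuous dependence, $u_\sigma\to u_0$ locally uniformly, so $u_0$ is outgoing. By Proposition \ref{prop:F}, any outgoing solution is a limit of multiples $B_\sigma u_\sigma$. Evaluation at a point where $u_0\ne0$ shows that $B_\sigma$ converges, so the limit is a multiple of $u_0$. Thus $R=R_0$.
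\end{proof}

\section{Bounds for $R$}\label{sec:bounds}

\begin{proposition}\label{prop:Born}
For all $(a,b)\in H^2$,
\[
\left|F(a,b)+\frac b2\,\frac{\Gamma(\alpha+1)}{(2a)^{\alpha+1}}\right|
\le\frac{3\,\Gamma(2\alpha+2)}{(\alpha+1)(2\Re a)^{2\alpha+2}}\;|b|^2 .
\]
\end{proposition}

\begin{proof}
Take the solution of Proposition \ref{prop:F}. Since $J\ge0$ and $(u,v)$ never vanishes, (\ref{eq:J}) shows that the local reflection coefficient
\[
r=\frac{u-v}{u+v}
\]
is defined on $[0,\infty)$, with $|r|\le1$ and $r(0)=F(a,b)$. From $(u\pm v)'=\mp a(u\pm v)\mp bx^\alpha u$ and $\frac{u}{u+v}=\frac{1+r}{2}$, we get
\[
r'=2ar+\frac b2\,x^\alpha(1+r)^2 .
\]
As $r$ is bounded and $\Re a>0$, we may integrate $(e^{-2ax}r)'$ up to infinity:
\begin{equation}\label{eq:integral}
e^{-2ax}r(x)=-\frac b2\int_x^\infty e^{-2ay}y^\alpha\big(1+r(y)\big)^2\,dy .
\end{equation}
Put $\kappa=2\Re a$. Since $|1+r|^2\le4$,
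\begin{equation}\label{eq:apriori}
e^{-\kappa x}|r(x)|\le2|b|\int_x^\infty e^{-\kappa y}y^\alpha\,dy .
\end{equation}
Now set $x=0$ in (\ref{eq:integral}) and replace $(1+r)^2$ by $1$. The right side becomes $-\frac b2\Gamma(\alpha+1)(2a)^{-\alpha-1}$. Since $|(1+r)^2-1|\le3|r|$, the error is at most
\begin{align*}
\frac{3|b|}2\int_0^\infty x^\alpha e^{-\kappa x}|r(x)|\,dx
&\le3|b|^2\int_0^\infty x^\alpha\int_x^\infty e^{-\kappa y}y^\alpha\,dy\,dx\\
&=\frac{3|b|^2}{\alpha+1}\int_0^\infty e^{-\kappa y}y^{2\alpha+1}\,dy
=\frac{3\,\Gamma(2\alpha+2)}{(\alpha+1)\kappa^{2\alpha+2}}\,|b|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By (\ref{eq:R}), it suffices to apply Proposition \ref{prop:Born} with $a=ie^{-i\gamma}$ and $b=\theta$. Here $\Re a=\sin\gamma$ and $a^{\alpha+1}=e^{i\pi\alpha/2}=-i^{\alpha+2}$, so that
\[
-\frac b2\,\frac{\Gamma(\alpha+1)}{(2a)^{\alpha+1}}=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta .\qedhere
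\]
\end{proof}

\begin{remark}\label{rem:second}
One more substitution gives (\ref{eq:second}). With the same $a$ and $b$, let $r_1(x)=-\frac\theta2\int_x^\infty e^{-2a(y-x)}y^\alpha\,dy$. By (\ref{eq:apriori}), $r=O(\theta(1+x)^\alpha)$, and then $r-r_1=O(\theta^2(1+x)^{2\alpha})$ by (\ref{eq:integral}). Inserting $(1+r)^2=1+2r_1+O(\theta^2(1+x)^{2\alpha})$ in (\ref{eq:integral}) yields
\[
R=r_1(0)+\frac{\theta^2}{2}\int_0^\infty x^\alpha\int_x^\infty e^{-2ay}y^\alpha\,dy\,dx+O(\theta^3).
\]
The double integral equals $\Gamma(2\alpha+2)/\big((\alpha+1)(2a)^{2\alpha+2}\big)$, and $a^{2\alpha+2}=-i^{2\alpha+2}$.
\end{remark}

\appendix
\section{Ramps that level off}\label{sec:appendix}

This appendix is not used in the proof of Theorem \ref{teo:main}. Following \cite{DL}, let $\lambda(s)=\int_0^s\chi$, where $\chi\in C_c^\infty(\R)$ is nonnegative and equals $1$ near $0$. Replace $(x_1/\ell)_+^\alpha$ by $\lambda((x_1/\ell)_+^\alpha)$ in (\ref{eq:wave}). With $h=\theta^{1/\alpha}$ and $\tau=1-\eta^2$, the coefficient $1+\theta V(x)$ of (\ref{eq:model}) becomes $q(hx)$, where
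\[
q(y)=1+\tau^{-1}\lambda(\tau y_+^\alpha).
\]
This coefficient equals a constant $q_\infty$ for large $x$, where the decaying solutions of (\ref{eq:sigma}) are the multiples of $e^{-ik\sqrt{q_\infty}\,x}$. As $\sigma\to0^-$, this solution converges to one with constant flux $\sqrt{q_\infty}>0$, for which $(u+v)(0)\ne0$. So the reflection coefficient $\tilde R$ is well defined. It is the limit of the coefficients $\tilde R_\sigma$ given by Proposition \ref{prop:F} for the new $V$, at $(a,b)=(ik,ik\theta)$.

\begin{proposition}
For every integer $N\ge1$ there is $C=C(N,\alpha,\lambda)$ such that $|\tilde R-R|\le C\theta^{N/\alpha}$ for all $0<\theta\le1$ and $0\le\eta<1$. In particular,
\[
\tilde R=\frac{\Gamma(\alpha+1)}{(2i)^{\alpha+2}}\,\theta+O(\theta^2).
\]
\end{proposition}

\begin{proof}
We compare the two media away from the origin, by the usual WKB recursion \cite[Chapter 10]{Olver}. Let $q$ stand either for the function above or for $1+y_+^\alpha$. The two coincide on an interval $[0,2y_0]$, with $y_0>0$ independent of $\tau$. Both are nondecreasing, and both satisfy $|q^{(n)}|\le C_ny^{-n}q$ for $y>0$, because $|(s\partial_s)^n\lambda|\le C_n\lambda$ for $s>0$. All constants are independent of $h$, $\tau$ and $\sigma$.

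In the variable $y=hx$, the solution of Proposition \ref{prop:F} satisfies
\[
\delta u'=-v,\qquad \delta v'=-qu,\qquad\text{where }\ \delta=\frac{h}{ik},\quad|\delta|\le h\le1,\quad\Re\frac1\delta>0 .
\]
Sonin's function $|u|^2+|v|^2/q$ is at most $4$ at the origin, and its derivative is $-4J\Re(1/\delta)-q'|v|^2/q^2\le0$. Hence $|u|\le2$ on $[0,\infty)$.

On $[y_0,\infty)$, define
\[
m_0=\sqrt q,\qquad 2m_0m_j=m_{j-1}'-\sum_{0<l<j}m_lm_{j-l},\qquad\mu=\sum_{j=0}^N\delta^jm_j .
\]
By induction, $|m_j^{(n)}|\le C_{j,n}\,q^{(1-j)/2}y^{-j-n}$. As $m_1=q'/(4q)\ge0$, it follows that $\Re(\mu/\delta)\ge-Cy^{-2}$, so $G(y)=\exp(-\int_{y_0}^y\mu/\delta)$ satisfies $|G|\le C$. It also follows that
\[
f:=\mu^2-q-\delta\mu'=-\delta^{N+1}m_N'+\sum_{\substack{1\le j,l\le N\\ j+l>N}}\delta^{j+l}m_jm_l
\]
satisfies $|f|\le C|\delta|^{N+1}y^{-2}$.

The function $w=v-\mu u$ solves $\delta w'=\mu w+fu$, that is, $(Gw)'=\delta^{-1}Gfu$. Since $|\mu|\le C\sqrt q$, it is square integrable by (\ref{eq:energy}), so it tends to $0$ along some sequence $y\to\infty$. Therefore
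\[
|w(y_0)|\le|\delta|^{-1}\int_{y_0}^\infty|Gfu|\,dy\le Ch^N .
\]

Finally, mark with a tilde the quantities attached to the ramp that levels off. The Wronskian $u\tilde v-\tilde uv$ is constant on $[0,y_0]$, and $\mu(y_0)=\tilde\mu(y_0)$. Its values at the two endpoints give
\[
2(R_\sigma-\tilde R_\sigma)=(u\tilde w-\tilde uw)(y_0)=O(h^N).
\]
Letting $\sigma\to0^-$ proves the first claim. The second follows from Theorem \ref{teo:main} on taking $N\ge2\alpha$.
\end{proof}

\end{document}
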